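\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathcal C}
\newcommand{\Z}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\im}{im}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Rank two in characteristic two]{Fusion Categories of Rank Two\\ in Characteristic Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
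Etingof, Ostrik and Venkatesh asked whether the fusion rule $X\otimes X\cong\one\oplus mX$ with $m\geq 2$ occurs in positive characteristic. We show that in characteristic two it occurs in no pivotal fusion category. The main step is a Maschke-type splitting theorem in the non-semisimple Drinfeld centre. Without a pivotal structure we obtain that $m\leq 1$ or $4\mid m$.
\end{abstract}
\maketitle

\section{Introduction}

A fusion category of rank two has simple objects $\one$ and $X$, and its fusion rule is
\begin{equation}\label{rule}
X\otimes X\cong \one\oplus mX .
\end{equation}
Ostrik \cite{Ost} proved that $m\leq 1$ in characteristic zero. By the lifting theorem of \cite{ENO}, the same is true in characteristic $p>0$ when the global dimension is non-zero. Etingof, Ostrik and Venkatesh \cite[Section~4.3]{EOV} asked whether $m\geq 2$ is possible in positive characteristic, and showed that it is not possible for braided categories. Recently Gelaki \cite[Section~7]{Gel} excluded all $m\geq 2$ for $p\equiv 3 \pmod 4$, and $m=2$ for $p>2$. His obstruction is a congruence forced by the vanishing of the global dimension, and it requires $p$ to be odd. For $p=2$ the global dimension vanishes for every even $m$.

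In this article we treat $p=2$. We prove that $m\leq 1$ for every pivotal category (Theorem~\ref{thm.main}), and so classify the pivotal fusion categories of rank two. No braiding is assumed. For categories with no pivotal structure our answer is only partial: we exclude all $m\geq 2$ which are not divisible by $4$ (Theorem~\ref{thm.nonpiv}). The primes $p\equiv 1\pmod 4$ are not considered.

As in \cite{Ost}, we study the Drinfeld centre. For even $m$ it is not semisimple, so subobjects cannot be split off by averaging. We show that they nevertheless split in the heart $\rad L/\soc L$ of the projective cover $L$ of the unit object. The vanishing trace is replaced by the second coefficient of a characteristic polynomial. The model for this is the classical invariant quadratic form $\sum_{i<j}x_ix_j$ on a permutation module in characteristic two. Arguments of Auslander, Benson and Carlson \cite{AusCar}, \cite{BenCar}, \cite{Car}, transferred from group algebras, then show that the heart is simple, and a count of multiplicities gives a contradiction.

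Section~2 describes the relevant bilinear forms, the tube algebra and the object $L$. The splitting theorem is proved in Section~3 and the classification in Section~4. Section~5 deals with the non-pivotal case.

The ground field $k$ is algebraically closed of characteristic two. We follow the terminology of \cite{EGNO} and take monoidal categories to be strict. We write $X^n$ for $X^{\otimes n}$, and the name of an object also stands for its identity morphism. For a linear operator $M$, the ordinary trace is $\tr M$, and $s_2(M)$ is the second elementary symmetric function of the eigenvalues, i.e.\ the sum of the principal $2\times 2$ minors.

\section{Preliminaries on categories of rank two}

Let $\C$ be a fusion category over $k$ with the rule \eqref{rule}, where $m\geq 1$, and put $V=\Hom(X,X^2)$. Since $X$ is self-dual, we can choose $e:X^2\to\one$ and $c:\one\to X^2$ such that
$$
(e\otimes X)(X\otimes c)=X=(X\otimes e)(c\otimes X).
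$$
Their nested versions $e_n:X^{2n}\to\one$ and $c_n:\one\to X^{2n}$ make $X^n$ its own dual. Hence every $g:X^a\to X^b$ has a dual $g^*:X^b\to X^a$, and
$$
(gh)^*=h^*g^*,\qquad (g\otimes h)^*=h^*\otimes g^*,\qquad e^*=c,\qquad c^*=e .
$$
Put $\pi(g)=g^{**}$ and $d=ec\in k$. For $g\in\End(X^n)$ let $\Tr(g)=e_n(g\otimes X^n)c_n$. One has $(g\otimes X^n)c_n=(X^n\otimes g^*)c_n$, and $\Tr(gh)=\Tr(\pi(h)g)$ whenever $gh$ is an endomorphism.

\begin{lemma}\label{lem.pi}
(1) $\pi^2={\rm id}$, and $\C$ is pivotal if and only if $\pi={\rm id}$.

(2) $d\neq 0$, $d^2=1+md$, and the global dimension of $\C$ is $md$.

(3) If $m$ is odd, then $m=1$.
\end{lemma}
\begin{proof}
(1) By \cite{ENO:Rad}, the fourth dual functor of a finite tensor category is monoidally isomorphic to conjugation by an invertible object. The only invertible object of $\C$ is $\one$. The isomorphism is a scalar $\lambda$ on $X$, so $\pi^2(g)=\lambda^{b-a}g$ for $g:X^a\to X^b$. Taking $g=c$ gives $\lambda^2=1$, hence $\lambda=1$. The same argument applied to a pivotal structure gives $\pi={\rm id}$. Conversely, if $\pi={\rm id}$, then the identities of the $X^n$ extend to a pivotal structure.

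(2) The unit occurs once in $X^2$, so $d\neq 0$. Write $X^2=d^{-1}ce+\sum_i v_iv^i$, where $v_i$ and $v^i$ are dual bases of $V$ and $\Hom(X^2,X)$. Applying $\Tr$ we get $d^2=1+d\tr(\pi|_V)$. This equals $1+md$ because $\pi$ is unipotent. The global dimension is $1+d^2=md$.

(3) A fusion category of non-zero global dimension lifts to characteristic zero with the same fusion rules \cite[Theorem~9.3]{ENO}. There $m\leq 1$ by \cite{Ost}.
\end{proof}

{\em Until the proof of Theorem~\ref{thm.main} is complete, we assume that $\C$ is pivotal and that $m\geq 2$ is even.} Thus $\pi={\rm id}$ and $d=1$. Put $H_n=\Hom(\one,X^n)$. An endomorphism $g$ of $X^n$ acts by composition on $H_n$ and on $\Hom(X,X^n)$, and $\Tr(g)$ is the sum of the traces of these two operators. Therefore
\begin{equation}\label{square}
\Tr(g^2)=\Tr(g)^2 .
\end{equation}
Each of the spaces $V$ and $H_n$ carries the non-degenerate symmetric bilinear form $\<y,z\>=y^*z\in k$, for which $g^*$ is adjoint to $g$.

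\begin{lemma}\label{lem.forms}
(1) The map $u\otimes w\mapsto (X\otimes u\otimes X)w$ is an isometry of $V\otimes H_3$ onto a subspace $E$ of $H_4$. One has an orthogonal decomposition $H_4=kc_2\oplus E$, and $\<c_2,c_2\>=1$.

(2) For $A\in\End(X^2)$ put $\hat A=(A\otimes X^2)c_2\in H_4$. Then
$$
\<y,(A\otimes A^*)y\>=\<y,\hat A\>^2\qquad\mbox{for all } y\in H_4 .
$$

(3) The forms on $V$ and on $H_3$ are alternating.
\end{lemma}
\begin{proof}
(1) Decompose the middle factor of $X\otimes X^2\otimes X$ into simple objects. Orthogonality holds since $u^*c\in\Hom(\one,X)=0$, and $\<c_2,c_2\>=d^2=1$.

(2) Write $y=\hat B$ with $B\in\End(X^2)$. For every $h\in\End(X^2)$,
$$
\<y,\hat h\>=e_2(h\otimes B^*)c_2=\Tr(hB).
$$
Furthermore $(A\otimes A^*)y=(ABA\otimes X^2)c_2$. The two sides of the asserted equality are thus $\Tr(ABAB)$ and $\Tr(AB)^2$, and \eqref{square} applies.

(3) By (1), and by (2) with $A$ the identity, $\<u,u\>\<w,w\>=0$ for all $u\in V$ and $w\in H_3$. The map $u\mapsto w(u)=(X\otimes u^*\otimes X)(c\otimes c)$ is a bijection $V\to H_3$. The right partial trace of $uu^*$ is a scalar, equal to $\Tr(uu^*)=\<u,u\>$ because $d=1$. Hence
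$$
\<w(u),w(u)\>=(e\otimes e)(X\otimes uu^*\otimes X)(c\otimes c)=\<u,u\> .
$$
Taking $w=w(u)$ we find $\<u,u\>=0$, and then also $\<w(u),w(u)\>=0$.
\end{proof}

Let $\Z$ be the Drinfeld centre of $\C$. It is a finite braided pivotal tensor category. In particular its projective objects are the same as its injective objects, and they form a tensor ideal closed under duality \cite{EGNO}. The forgetful functor $F:\Z\to\C$ is exact and faithful, and it preserves dimensions. Its left adjoint $I$ satisfies $FI(U)=U\oplus (X\otimes U\otimes X)$. As $\C$ is semisimple, $I(\one)\oplus I(X)$ is a projective generator of $\Z$.

The endomorphism algebra of this generator is Ocneanu's tube algebra (cf.\ \cite{Izu}, \cite{Mug}). The following description of it is the Kleisli composition for the monad $FI(U)=\int^Y Y^*\otimes U\otimes Y$ of \cite{DayStr}, \cite{BruVir}, and needs no assumption on the global dimension. For $a,b\in\{0,1\}$,
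$$
T(a,b):=\Hom_\Z(I(X^a),I(X^b))\cong\bigoplus_{Y\in\{\one,X\}}\Hom(Y\otimes X^a,X^b\otimes Y).
$$
For any $n$, a morphism $g:X^n\otimes X^a\to X^b\otimes X^n$ defines an element $[g]\in T(a,b)$, linear in $g$. These elements satisfy $[(X^b\otimes h)g]=[g(h\otimes X^a)]$ for all $h:X^n\to X^{r}$ and $g:X^{r}\otimes X^a\to X^b\otimes X^n$. The composite of $[g]$ with $[g']$, where $g:X^n\otimes X^a\to X^b\otimes X^n$ and $g':X^r\otimes X^b\to X^{b'}\otimes X^r$, is
\begin{equation}\label{product}
[g'][g]=[(g'\otimes X^n)(X^r\otimes g)] .
\end{equation}
It follows that $[g]^\dagger=[g^*]$ defines an anti-involution $T(a,b)\to T(b,a)$.

We identify $V$ with $T(0,1)$ by $v\mapsto[v]$. This makes $V$ a left $T(1,1)$-module, and $T(1,0)=\{[v^*]\mid v\in V\}$. The algebra $T(0,0)$ has the basis $1$, $x=[X]$, and for $g\in\End(X^n)$,
\begin{equation}\label{loops}
[g]=\tr(g|_{H_n})\,1+\tr(g|_{\Hom(X,X^n)})\,x .
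\end{equation}
Thus $x^2=1+mx=1$, and $T(0,0)=k[\eps]/(\eps^2)$ with $\eps=1+x$.

\begin{definition}\label{def.b}
For $u,v\in V$ let
$$
A(v,u)=(v^*\otimes X)(X\otimes u)\in\End(X^2),\qquad
\beta(v,u)=\<(X\otimes v)c,(X\otimes u)c\> .
$$
\end{definition}

The map $v\mapsto(X\otimes v)c$ is a bijection $V\to H_3$. By Lemma~\ref{lem.forms}(3), $\beta$ is therefore a non-degenerate alternating form on $V$.

\begin{proposition}\label{prop.heart}
(1) $[v^*][u]=\beta(v,u)\eps$. Moreover $A(v,u)c=\beta(v,u)c$, and the trace of $A(v,u)$ on $V$ is $\beta(v,u)$.

(2) $\beta(tv,u)=\beta(v,t^\dagger u)$ for all $t\in T(1,1)$.

(3) $L=I(\one)$ is the projective cover and the injective hull of $\one$. It is not a direct summand of $I(X)$.

(4) The {\em heart} $W=\rad L/\soc L$ satisfies $F(W)\cong mX$. Its lattice of subobjects is isomorphic to the lattice of $T(1,1)$-submodules of $V$. A submodule of dimension $a$ corresponds to a subobject $N$ with $F(N)\cong aX$.
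\end{proposition}
\begin{proof}
The object $L$ is projective, has a local endomorphism algebra, and maps onto $\one$. So it is the projective cover of $\one$. It is not a summand of $I(X)$, since $\Hom_\Z(I(X),\one)=\Hom(X,\one)=0$.

Consequently $[v^*][u]=[A(v,u)]$ is not invertible, i.e.\ it is a multiple of $\eps$. We have $eA(v,u)c=\beta(v,u)$ and $ec=1$, so $A(v,u)$ acts on $H_2=kc$ by $\beta(v,u)$. Now \eqref{loops} gives (1), and (2) follows from (1).

For $v\in V$ write $\eps[v^*]=[w^*]$. Then $\beta(w,u)\eps=\beta(v,u)\eps^2=0$ for all $u$, so $w=0$. Thus $\eps T(1,0)=0$, whereas $\eps T(0,0)=k\eps$. This says that $F(\im\eps)\cong\one$. Being a simple quotient of $L$, the subobject $\im\eps$ is isomorphic to $\one$. Since $L$ is indecomposable and injective, (3) follows.

Finally $F(L)\cong 2\cdot\one\oplus mX$, so $F(W)\cong mX$. Under the equivalence of $\Z$ with right modules over the tube algebra, $W$ has the components $\Hom_\Z(L,W)=0$ and $\Hom_\Z(I(X),W)\cong T(1,0)$. Applying $\dagger$ we obtain (4).
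\end{proof}

\section{A Maschke-type theorem}

\begin{theorem}\label{thm.maschke}
Every simple subobject $N$ of $W$ is a direct summand of $W$, and $\dim N=0$ in $k$.
\end{theorem}

We shall show that no non-zero submodule of $V$ is isotropic for $\beta$. A projection of a symplectic space is called {\em Lagrangian} if its image and its kernel are both totally isotropic.

\begin{lemma}\label{lem.linear}
Let $E$ be a finite-dimensional $k$-space with a non-degenerate alternating form, and let $P$ be a Lagrangian projection of $E$. Let $M$ be a self-adjoint operator on $E$, and let $z\in E$ satisfy $\<y,My\>=\<y,z\>^2$ for all $y\in E$. Then
$$
s_2(M)=\tr(MP)^2+\<z,Pz\>^2 .
$$
\end{lemma}
\begin{proof}
Choose dual bases $y_i$ of $\im P$ and $y'_i$ of $\ker P$. The matrix of $M$ has the form
$\left(\begin{smallmatrix} B & Q\\ R& B^T\end{smallmatrix}\right)$
with $Q$ and $R$ symmetric. Hence
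$$
s_2(M)=2s_2(B)+(\tr B)^2-\tr(QR)=\tr(MP)^2+\sum_i Q_{ii}R_{ii},
$$
because the off-diagonal terms of $\tr(QR)$ cancel in pairs. Here $R_{ii}=\<y_i,z\>^2$ and $Q_{ii}=\<y'_i,z\>^2$, while $\sum_i\<y_i,z\>\<y'_i,z\>=\<z,Pz\>$.
\end{proof}

\begin{lemma}\label{lem.key}
For every $u\in V$ there exists $t_u\in T(1,1)$ such that
$$
\beta(v,t_uv)=\beta(v,u)^2\qquad\mbox{for all } v\in V .
$$
\end{lemma}
\begin{proof}
By Lemma~\ref{lem.forms}(3) there is $f\in\End(X^2)$ such that $fc=0$ and $f$ acts on $V$ as a Lagrangian projection for the form $\<\,,\>$. In the decomposition of Lemma~\ref{lem.forms}(1), $X\otimes f\otimes X$ annihilates $c_2$ and acts on $E\cong V\otimes H_3$ as the Lagrangian projection $P=f\otimes{\rm id}$. Put
$$
t_u=[g],\qquad g=(u\otimes u^*)(f\otimes X):X^2\otimes X\to X\otimes X^2 .
$$
Fix $v\in V$, and write $A=A(v,u)$ and $\alpha=\beta(v,u)$. Then $A^*=(u^*\otimes X)(X\otimes v)$, and \eqref{product} gives
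\begin{eqnarray*}
[v^*]\,t_u\,[v]&=&[(v^*\otimes X^3)(X\otimes u\otimes u^*\otimes X)(X\otimes f\otimes X^2)(X^3\otimes v)]\\
&=&[(A\otimes A^*)(X\otimes f\otimes X)] .
\end{eqnarray*}
Let $M$ be the operator $A\otimes A^*$ on $H_4$. It is self-adjoint, since $(A\otimes A^*)^*=A\otimes A^*$. Let $M_E$ be its restriction to $E$ followed by the orthogonal projection onto $E$. Comparing coefficients of $1$ by means of \eqref{loops} and Proposition~\ref{prop.heart}(1), we get
\begin{equation}\label{trace}
\beta(v,t_uv)=\tr(M_EP).
\end{equation}
To evaluate this trace we compute $s_2(M)$ in two ways.

First decompose both factors of $X^2\otimes X^2$. Then $H_4$ is the direct sum of $k(c\otimes c)$ and a copy of $V\otimes V$ spanned by the vectors $(v_1\otimes v_2)c$. On the first summand $M$ acts by $\alpha^2$, and on the second by $A|_V\otimes A^*|_V$. The mutually adjoint operators $A|_V$ and $A^*|_V$ have the same eigenvalues $\lambda_1,\ldots,\lambda_m$, whose sum is $\alpha$ by Proposition~\ref{prop.heart}(1). The characteristic polynomial of their tensor product is
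$$
\prod_i(\xi-\lambda_i^2)\cdot\prod_{i<j}(\xi^2-\lambda_i^2\lambda_j^2).
$$
So this tensor product has trace $\alpha^2$, and its $s_2$ equals $2\sum_{i<j}\lambda_i^2\lambda_j^2=0$. It follows that
\begin{equation}\label{first}
s_2(M)=\alpha^2\cdot\alpha^2=\alpha^4 .
\end{equation}

Next use the decomposition $H_4=kc_2\oplus E$. Define $u'\in V$ by $(u\otimes X)c=(X\otimes u')c$, and let $w=(v^*\otimes X^2)c_2\in H_3$. Since $c_2=(X\otimes c\otimes X)c$,
$$
\hat A=(v^*\otimes X^3)(X\otimes u\otimes X^2)c_2=(X\otimes u'\otimes X)w .
$$
Thus $\hat A$ lies in $E$, where it is the pure tensor $u'\otimes w$. By Lemma~\ref{lem.forms}(2), $\<c_2,Mc_2\>=\<c_2,\hat A\>^2=0$. So the diagonal entry of $M$ at $c_2$ vanishes, and $y=Mc_2$ lies in $E$. The principal $2\times2$ minors involving $c_2$ add up to $\<y,y\>$, which is zero because the form on $E$ is alternating. Hence $s_2(M)=s_2(M_E)$. By Lemma~\ref{lem.forms}(2) we may apply Lemma~\ref{lem.linear} to $M_E$ with $z=\hat A$. As $\<\hat A,P\hat A\>=\<u',fu'\>\<w,w\>=0$, the result is
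\begin{equation}\label{second}
s_2(M)=\tr(M_EP)^2 .
\end{equation}
Square roots in $k$ are unique, so \eqref{trace}, \eqref{first} and \eqref{second} give $\beta(v,t_uv)=\alpha^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.maschke}]
Let $U\subseteq V$ be the simple submodule corresponding to $N$. Take $0\neq v\in U$ and $u\in V$ with $\beta(v,u)\neq 0$. Then $t_uv\in U$, and $\beta(v,t_uv)\neq0$ by Lemma~\ref{lem.key}. Thus $U$ is not contained in its $\beta$-orthogonal complement $U^\perp$, which is a submodule by Proposition~\ref{prop.heart}(2). Since $U$ is simple, $U\cap U^\perp=0$ and $V=U\oplus U^\perp$. Hence $N$ is a direct summand of $W$. The alternating form $\beta$ is non-degenerate on $U$, so $a=\dim_kU$ is even. Therefore $\dim N=ad=0$.
\end{proof}

\section{Classification of pivotal categories}

\begin{theorem}\label{thm.main}
A pivotal fusion category over $k$ with the fusion rule \eqref{rule} has $m\leq 1$.
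\end{theorem}

We keep the assumptions of Section~2 and derive a contradiction. We use the stable category of $\Z$, in which morphisms factoring through projective objects are set to zero. It is a triangulated Krull--Schmidt category with suspension $\Omega^{-1}$, where $\Omega$ is the syzygy functor. The tensor product is exact in each variable, and $(\Omega Y)^*\cong\Omega^{-1}(Y^*)$. The inclusion $\iota:\soc L\to\rad L$ gives a triangle
\begin{equation}\label{triangle}
\one\stackrel{\iota}{\longrightarrow}\Omega\one\longrightarrow W\longrightarrow\Omega^{-1}\one .
\end{equation}
The next two lemmas adapt the treatment of almost split sequences in \cite{AusCar}, \cite{BenCar}, and the connectedness argument of \cite{Car}.

\begin{lemma}\label{lem.almost}
If $g:Y\to\one$ is not a split epimorphism in $\Z$, then $\iota g$ factors through a projective object.
\end{lemma}
\begin{proof}
Let $Y\subseteq J$ be an injective hull, and extend $g:Y\to\soc L$ to $h:J\to L$. Suppose that $h$ is an epimorphism. Then it has a section. This section maps $\soc L$ into $\soc J\subseteq Y$, and so it splits $g$, contrary to the hypothesis. Hence $h$ takes values in $\rad L$, and $\iota g$ factors through $J$.
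\end{proof}

\begin{lemma}\label{lem.simple}
The object $W$ is simple.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm.maschke}, $W=N\oplus W'$ with $N$ simple and $\dim N=0$. A projective summand of $W$ lifts to a subobject of $\rad L$ and, being injective, splits off $L$. So $W$ has no non-zero projective summand. Thus $N$ is not projective, and it suffices to prove that $W'$ is projective. Isomorphisms below are in the stable category.

The spaces $\Hom_\Z(\one,N^*\otimes N)$ and $\Hom_\Z(N^*\otimes N,\one)$ are one-dimensional, and their composition pairing vanishes because $\dim N=0$. So the evaluation ${\rm ev}:N^*\otimes N\to\one$ does not split, and $\iota\circ{\rm ev}$ factors through a projective object by Lemma~\ref{lem.almost}. By adjunction the same holds for $\iota\otimes N^*$. Tensoring \eqref{triangle} with $N^*$ we obtain
\begin{equation}\label{split}
(N\otimes N^*)\oplus(W'\otimes N^*)\cong\Omega N^*\oplus\Omega^{-1}N^* .
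\end{equation}
Both summands on the right are indecomposable. Also $N\otimes N^*$ is not projective, for $N$ is a summand of $N\otimes N^*\otimes N$.

We claim that $W'\otimes N^*$ is projective. Otherwise \eqref{split} gives $N\otimes N^*\cong\Omega^sN^*$ with $s=\pm1$. Taking duals, $N\otimes N^*\cong\Omega^{-s}N$. Using the braiding we find
$$
N\otimes N^*\otimes N\cong\Omega^s(N^*\otimes N)\cong N,
$$
so this object is stably indecomposable. Let ${\rm ev}':N\otimes N^*\to\one$ be the braiding followed by ${\rm ev}$. The morphism ${\rm coev}\otimes N$ is a split monomorphism. The morphism ${\rm ev}'\otimes N$ is a split epimorphism, since the braiding identifies it with $N\otimes{\rm ev}$. Both are therefore stable isomorphisms. But their composite is zero, because $\dim N=0$. This proves the claim.

By the claim and adjunction, there are no non-zero stable morphisms, in either direction, between $\Omega^iN$ and $\Omega^jW'$ for any integers $i,j$.

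The object $\Omega^{-1}\one=L/\soc L$ is indecomposable and is not simple, so $\one$ is not a summand of it. By Lemma~\ref{lem.almost}, $\iota\circ\Omega^{-1}\iota=0$. Hence $\Omega\iota\circ\iota:\one\to\Omega^2\one$ is zero, and the octahedral axiom yields a triangle
$$
W\longrightarrow\Omega^2\one\oplus\Omega^{-1}\one\longrightarrow\Omega W\longrightarrow\Omega^{-1}W .
$$
Its last arrow is diagonal with respect to $W=N\oplus W'$. Consequently $\Omega^2\one\oplus\Omega^{-1}\one\cong Y\oplus Y'$, where $Y$ is an extension of $\Omega N$ by $N$, and $Y'$ is an extension of $\Omega W'$ by $W'$. By the claim and its dual, $Y'\otimes N^*\cong 0$ and $Y\otimes W'^*\cong 0$. The indecomposable object $\Omega^{-1}\one$ is a summand of $Y$ or of $Y'$. In the second case $N^*$ would be projective. So it is a summand of $Y$, and $W'$ is projective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
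By Lemma~\ref{lem.pi}(3) we may assume that $m\geq2$ is even, so that the preceding results apply. By Lemma~\ref{lem.simple}, $\bar L=L/\soc L$ has length two, with top $\one$ and socle $W$.

Since $L$ is the injective hull of $\one$ and is not a summand of the injective object $I(X)$, we have $\Hom_\Z(\one,I(X))=0$. In particular every morphism $L\to I(X)$ factors through $\bar L$. A basis of the $m$-dimensional space $T(0,1)$ thus gives a morphism
$$
\phi:\bar L^{\oplus m}\longrightarrow I(X).
$$
If $\ker\phi\neq0$, then it contains a simple subobject of $W^{\oplus m}$. In that case a non-trivial linear combination of the basis elements vanishes on $\rad L$, and so induces a non-zero morphism $\one\to I(X)$. This is impossible, hence $\phi$ is a monomorphism. Now
$$
FI(X)=X\oplus X^3\cong m\one\oplus(m^2+2)X,\qquad F(\bar L^{\oplus m})\cong m\one\oplus m^2X,
$$
so $F({\rm coker}\,\phi)\cong 2X$.

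On the other hand $\Hom_\Z(I(X),W)=\Hom(X,F(W))$ has dimension $m$. As $W$ is simple, there is an epimorphism $I(X)\to W^{\oplus m}$. It factors through ${\rm coker}\,\phi$, because $\Hom_\Z(L,W)=0$. Applying $F$ we get $m^2\leq 2$, a contradiction.
\end{proof}

\begin{corollary}
Up to tensor equivalence, there are exactly three fusion categories of rank two over $k$ which admit a pivotal structure: the category of $\mathbb Z/2$-graded vector spaces and the two Fibonacci categories.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm.main} only the known cases $m=0,1$ remain (cf.\ \cite{Ost}, \cite{EOV}). For $m=0$ the associators are classified by $H^3(\mathbb Z/2,k^\times)$, which is trivial. For $m=1$ the pentagon equation has, up to equivalence, one solution for each root of $d^2=d+1$, and there are two such roots in $k$. All three categories are pivotal.
\end{proof}

\section{Categories without a pivotal structure}

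We now drop the standing assumptions. Theorem~\ref{thm.main} can still be applied, after passing to the Brauer quotient of $\C$ by the involution $\pi$.

\begin{theorem}\label{thm.nonpiv}
Let $\C$ be any fusion category over $k$ with the fusion rule \eqref{rule} and $m\geq 2$. Then $\pi$ makes $V$ a free $k[\mathbb Z/2]$-module, and $4\mid m$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem.pi}, $\pi^2={\rm id}$ and $m$ is even. For a finite-dimensional $k[\mathbb Z/2]$-module $U$ put $\bar U=\ker(1+\pi)/\im(1+\pi)$. This functor annihilates free summands and retains trivial ones. So it commutes with tensor products and duals, and $\dim\bar U\equiv\dim U\pmod 2$.

Since $\pi$ respects composition and tensor products, there is a monoidal category with objects $X^n$ and morphism spaces $\overline{\Hom(X^a,X^b)}$. In $\C$, composition gives isomorphisms
$$
\bigoplus_{Y\in\{\one,X\}}\Hom(Y,X^b)\otimes\Hom(X^a,Y)\cong\Hom(X^a,X^b)
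$$
and perfect pairings $\Hom(X^a,Y)\otimes\Hom(Y,X^a)\to k$. These maps are $\pi$-equivariant, so the same statements hold in the new category. Its additive and idempotent completion $\bar\C$ is therefore semisimple, with simple objects $\one$, $X$ and the rule $X\otimes X\cong\one\oplus(\dim\bar V)X$. The classes of $e$ and $c$ make $\bar\C$ rigid. The double dual is induced by $\pi$, so it is the identity. Thus $\bar\C$ is a pivotal fusion category, and $\dim\bar V\leq1$ by Theorem~\ref{thm.main}. As $\dim\bar V$ is even, $\bar V=0$, i.e.\ $V$ is free.

It follows that $\pi$ has exactly one Jordan block of size one on $H_4\cong k(c\otimes c)\oplus(V\otimes V)$. The rotation $\rho(y)=(e\otimes X^4)(X\otimes y\otimes X)c$ of $H_4$ satisfies $\rho^4=\pi$, hence $(\rho-1)^8=0$. A Jordan block of $\rho$ of size $r\leq 8$ contributes $\min(r,8-r)$ blocks of size one to $\rho^4$. So $\rho$ has one block of size $1$ or $7$, and all its other blocks have size $8$. Therefore $m^2+1=\dim H_4\equiv\pm1\pmod 8$, which forces $4\mid m$.
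\end{proof}

\end{document}
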